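\documentclass[11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem*{thm}{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem*{cor}{Corollaries}
\theoremstyle{definition}
\newtheorem{remark}[equation]{Remark}
\newtheorem{example}[equation]{Example}
\newtheorem{definition}[equation]{Definition}

\newcommand{\bd}{\mathbf{d}}
\newcommand{\GL}{\mathbf{GL}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\PP}{\mathbb{P}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\rad}{rad}
\DeclareMathOperator{\rep}{rep}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}

\begin{document}

\title{Minimal singularities of tame quiver loci}
\author{Claude}
\date{Autonomous unpublished manuscript}

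\begin{abstract}
We classify the singularities of orbit closures along minimal degenerations for every extended Dynkin quiver, in any orientation and characteristic. There are four families: matrices of rank at most one, cones over $\PP^{p-1}\times\PP^{q-1}\times\PP^1$ embedded by $\cO(1,1,r)$, Kleinian singularities of type $A$, and minimal nilpotent orbit closures of type $A$.

The classification comes from a theorem valid for arbitrary quivers, and so for all finite-dimensional algebras. It describes the singularity of a minimal degeneration in terms of the pair left after deleting all common direct summands, whenever the more special member of that pair is decomposable. We deduce that tame quiver loci are normal, Cohen-Macaulay, and locally Frobenius split along their minimal degenerations, although they need not be normal elsewhere.
\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
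\tableofcontents

\section{Introduction}

\subsection{Context and History}
The representations of a quiver on fixed vector spaces form an affine space, in which the isomorphism classes are the orbits of a product of general linear groups. The orbit closures are called quiver loci. When the orbit of $N$ lies in the closure of the orbit of $M$, one says that $M$ degenerates to $N$. A proper degeneration is minimal if no third orbit lies between the two. The singularity of the quiver locus of $M$ at such a point $N$ is a \emph{minimal singularity}.

For quivers of type $A$, the singularities of quiver loci are those of Schubert varieties. This was shown by Bobi\'nski and Zwara \cite{BZ1,BZ2}, and Kinser and Rajchgot \cite{KR} gave an explicit identification through their bipartite Zelevinsky map. In type $D$ there is a similar comparison with symmetric varieties \cite{KR2}. Schubert varieties cannot play this role for extended Dynkin quivers, since Zwara found a locus for the Kronecker quiver which is neither normal nor Cohen-Macaulay \cite{Zbad}.

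Minimal singularities can be studied without such a model. Kraft and Procesi classified them for conjugacy classes of matrices, that is, for the quiver with one loop \cite{KP}. Kempken treated oriented cycles \cite{Ke}. Bongartz proved that for Dynkin quivers one only meets matrices of rank at most one \cite{Bo1}, and Bender and Bongartz settled the Kronecker quiver \cite{BB}.

For a general extended Dynkin quiver, the answer is known when $M$ and $N$ have no direct summand in common. Bongartz, Frank, and Wolters proved that the codimension is then at most two \cite{BFW}, and Zwara determined the singularities in codimensions one and two \cite{Zone,Ztwo}. Common summands cannot simply be deleted, however. They change the singularity, and they make the codimension unbounded. This paper determines their effect.

\subsection{Main results}
We work over an algebraically closed field $K$ of any characteristic. For positive integers $p,q,r$, consider the following varieties, each pointed at the origin:
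\begin{itemize}
\item $D(p,q)$, the $p\times q$ matrices of rank at most one (smooth if $p=1$ or $q=1$);
\item $C_r(p,q)$, the affine cone over $\PP^{p-1}\times\PP^{q-1}\times\PP^1$ embedded by $\cO(1,1,r)$;
\item $A_r$, the surface $xy=z^{r+1}$;
\item $a_r$, the $(r+1)\times(r+1)$ matrices of rank at most one and trace zero.
\end{itemize}
Our first main result is the classification (see Theorem \ref{thm:tame} and Proposition \ref{prop:occur}).

\begin{thm}
Let $Q$ be an extended Dynkin quiver. Every minimal singularity of a quiver locus for $Q$ is smoothly equivalent to one of $D(p,q)$, $C_r(p,q)$, $A_r$, $a_r$. If $Q$ is not an oriented cycle, then all of these occur.
\end{thm}

So the types $\tilde D$ and $\tilde E$ contribute nothing beyond what is seen for matrix pencils. The reason is a statement that does not involve tameness. Write $M\simeq M_0\oplus Z$ and $N\simeq N_0\oplus Z$, where $M_0$ and $N_0$ have no common summand. Our second main result is Theorem \ref{thm:general}, which we summarize as follows.

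\begin{thm}
Let $M$ degenerate minimally to $N$, over an arbitrary quiver, and suppose that $N_0$ is decomposable. Then $N_0\simeq U\oplus V$ with $U$ and $V$ indecomposable, and $M_0$ degenerates minimally to $N_0$. Let $S$ and $S_0$ be the transverse slices of the two degenerations, and let $p$ and $q$ be the multiplicities of $U$ and $V$ in $N$.
\begin{enumerate}
\item If $U\not\simeq V$ and $p=q=1$, then $S=S_0$.
\item If $U\not\simeq V$ and $pq>1$, then $S$ is the Segre product of $S_0$, $K^p$, and $K^q$.
\item If $U\simeq V$, then $S$ is the closure of $\GL_p\cdot S_0$.
\end{enumerate}
\end{thm}

The proof uses the torus that rescales the indecomposable summands of $N$. Every component of the slice must contain an eigenvector of nonzero weight, and minimality leaves very few possibilities for such a vector. From the two theorems we get the following.

\begin{cor}
Let $Q$ be an extended Dynkin quiver.
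\begin{enumerate}
\item Each quiver locus is normal and Cohen-Macaulay along its minimal degenerations. At these points it has rational singularities in characteristic $0$, and is locally Frobenius split in positive characteristic.
\item Whether a minimal degeneration without common summands stays minimal after adding $Z$ can be tested on each indecomposable summand of $Z$ separately, by comparing dimensions of $\Hom$ spaces.
\end{enumerate}
\end{cor}

\begin{remark}
The plan of reducing to $N=U^p\oplus V^q$ comes from Bongartz's treatment of Dynkin quivers \cite{Bo1}. The alternative that a minimal degeneration either arises from an extension or has indecomposable $N_0$ is due to Zwara \cite{Zfin}; it falls out of our argument again. The classification depends on \cite{BFW,Zone,Ztwo}, which we quote and do not reprove. We say nothing about indecomposable $N_0$. That case does not arise for extended Dynkin quivers, but it does for some representation-finite algebras \cite{Ri}, and we do not classify the minimal singularities of those algebras.
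\end{remark}

\section{Background}

\subsection{Representation spaces and degenerations}\label{sect:deg}
Let $Q$ be a finite quiver, possibly with oriented cycles. All representations are finite-dimensional. For a dimension vector $\bd$, the group $\GL(\bd)=\prod_z\GL_{\bd(z)}$ acts by change of basis on
\[
\rep_Q(\bd)=\bigoplus_{a\in Q_1}\Hom_K(K^{\bd(ta)},K^{\bd(ha)}).
\]
We write $\cO_M$ for the orbit of $M$. Imposing relations on $Q$ selects a closed union of orbits and does not alter their closures. So statements about orbit closures for arbitrary quivers apply to modules over finite-dimensional algebras.

Write $M\leq N$ if $N\in\overline{\cO}_M$, and $M<N$ if in addition $M\not\simeq N$. The degeneration $M<N$ is \textbf{minimal} if there is no $P$ with $M<P<N$. With the notation $[X,Y]=\dim\Hom_Q(X,Y)$, its \textbf{codimension} is
\[
c(M,N):=\dim\cO_M-\dim\cO_N=[N,N]-[M,M].
\]
We use two standard facts freely. An exact sequence $0\to U\to E\to V\to0$ gives $E\leq U\oplus V$, strictly if the sequence does not split. Also, $M\leq N$ implies $M\oplus X\leq N\oplus X$. The second fact and the Krull-Schmidt theorem show that if $M<N$ and $M\oplus X<N\oplus X$ is minimal, then $M<N$ is minimal.

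Define nonnegative additive functions of $X$ by
\[
\delta(X)=[X,N]-[X,M],\qquad \delta'(X)=[N,X]-[M,X].
\]
They are unchanged by adding a common summand to $M$ and $N$, and
\begin{equation}\label{eq:codim}
c(M\oplus X,N\oplus X)=c(M,N)+\delta(X)+\delta'(X).
\end{equation}

\begin{definition}
Write $M\simeq M_0\oplus Z$ and $N\simeq N_0\oplus Z$, where $M_0$ and $N_0$ have no nonzero common summand. The pair $(M_0,N_0)$ is the \textbf{core} of the degeneration. The degeneration is \textbf{disjoint} if $Z=0$.
\end{definition}

\subsection{Singularity types}
Following Hesselink \cite{He}, two pointed varieties are \textbf{smoothly equivalent} if a third pointed variety admits a smooth morphism to each. We write $\Sing(M,N)$ for the class of $(\overline{\cO}_M,N)$. Smooth equivalence preserves normality, the Cohen-Macaulay property, rational singularities, and local Frobenius splitting. It also preserves the multiplicity and the embedding codimension of the local ring. We abbreviate $C_r(1,1)$, the cone over the rational normal curve of degree $r$, to $C_r$.

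\subsection{Known results for tame quivers}
These are the results from the literature on which the classification rests.

\begin{theorem}\label{thm:known}
Let $Q$ be an extended Dynkin quiver without oriented cycles.
\begin{enumerate}
\item \cite{Bo2} For $M$ and $N$ of the same dimension vector, $M\leq N$ if and only if $[X,M]\leq[X,N]$ for all $X$. If $M<N$, then $N$ is decomposable.
\item \cite{BFW} A minimal disjoint degeneration has codimension at most two.
\item \cite{Zone} If $c(M,N)=1$, then $\overline{\cO}_M$ is smooth at $N$.
\item \cite[Thm.~1.1]{Ztwo} If $c(M,N)=2$, then $\overline{\cO}_M$ is smooth at $N$, or $\Sing(M,N)$ is $A_r$ or $C_r$ for some $r$.
\end{enumerate}
\end{theorem}

\section{A transverse slice with a torus action}\label{sect:slice}
In this section and the next, $Q$ is arbitrary and $M<N$ is a minimal degeneration.

\subsection{Construction of the slice}
For representations $A$ and $B$, the map
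\[
\bigoplus_{z\in Q_0}\Hom_K(B_z,A_z)\longrightarrow\bigoplus_{a\in Q_1}\Hom_K(B_{ta},A_{ha}),\qquad (f_z)\mapsto(f_{ha}B_a-A_af_{ta}),
\]
has kernel $\Hom_Q(B,A)$ and cokernel $\Ext^1_Q(B,A)$. Fix one indecomposable in each isomorphism class. For each ordered pair of these, fix a complement $H(B,A)\simeq\Ext^1_Q(B,A)$ to the image of the map above.

Write $N=N_1\oplus\dots\oplus N_n$ using the chosen indecomposables, and put
\[
H=\bigoplus_{i,j}H(N_j,N_i)\subseteq\rep_Q(\bd).
\]
We view $\xi\in H$ as an $n\times n$ matrix, whose entry in row $i$ and column $j$ lies in $H(N_j,N_i)$. Let $N_\xi$ be the representation $N+\xi$.

Let $L$ be the product of the groups $\GL_m$, with one factor for each isomorphism class among the $N_i$ and $m$ its multiplicity. This connected subgroup of $\GL(\bd)$ fixes $N$ and preserves $H$. Its diagonal torus $T=(K^*)^n$ multiplies the $(i,j)$ entry by $t_i/t_j$.

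\begin{definition}
The \textbf{slice} $S=S(M,N)$ is the union of those irreducible components of $\{\xi\in H\mid N_\xi\in\overline{\cO}_M\}$ that contain $0$, with its reduced structure. A \textbf{root vector} is an element of $H$ with exactly one nonzero entry, which is off the diagonal.
\end{definition}

The slice is closed in $H$, and each of its components is $L$-stable.

\begin{lemma}\label{lem:slice}
\begin{enumerate}
\item The point $0$ is isolated in $\{\xi\in H\mid N_\xi\simeq N\}$.
\item The pointed variety $(S,0)$ has type $\Sing(M,N)$. Each component of $S$ has dimension $c(M,N)$, and its general point $\xi$ satisfies $N_\xi\simeq M$.
\item If $\xi\in S$ is a root vector, then $N_\xi\simeq M$, and $\xi$ lies on only one component of $S$.
\end{enumerate}
\end{lemma}

\begin{proof}
The space $H$ is a complement to the tangent space of $\cO_N$ at $N$. So the map $\GL(\bd)\times H\to\rep_Q(\bd)$ sending $(g,\xi)$ to $g\cdot N_\xi$ is smooth on $\GL(\bd)\times H^\circ$, for some $L$-stable open neighborhood $H^\circ$ of $0$. Pulling back $\cO_N$ shows that only finitely many $\xi\in H^\circ$ have $N_\xi\simeq N$, which gives (1). Pulling back $\overline{\cO}_M$ and its dense open subset $\cO_M$ gives (2). It also shows that $S$ is smooth at each $\xi\in S\cap H^\circ$ with $N_\xi\simeq M$.

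If $\xi\in S$ is a root vector, then $0\in\overline{T\xi}$. Hence $\xi\in H^\circ$ and $M\leq N_\xi\leq N$. By (1) we have $N_\xi\not\simeq N$, so minimality gives $N_\xi\simeq M$. Thus $S$ is smooth at $\xi$.
\end{proof}

\subsection{Finding root vectors}
The slice need not be a cone, and $T$ need not contract it. The next lemma produces root vectors nonetheless.

\begin{lemma}\label{lem:root}
Let $Y$ be a component of $S$. If some point of $Y$ has a nonzero off-diagonal entry in row $i$, then $Y$ contains a root vector whose entry is in row $i$. The same holds for columns.
\end{lemma}

\begin{proof}
Under the $i$th factor of $T$, we have a decomposition $H=H_-\oplus H_0\oplus H_+$ into weights $-1,0,1$. Here $H_+$ is the off-diagonal part of row $i$, and $H_-$ is that of column $i$. Grade the domain $R=K[Y]$ so that the coordinates on $H_-,H_0,H_+$ have degrees $-1,0,1$. Let $\mathfrak m\subset R_0$ be the ideal of the origin, and let $I\subset R$ be generated by the coordinates on $H_-\oplus H_0$. For $k>0$, the $R_0$-module $R_k$ is generated by the monomials of degree $k$ in the coordinates on $H_+$. Considering monomials also shows that $I_k\subseteq\mathfrak mR_k$.

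Suppose that $Y\cap H_+=\{0\}$. Then $R/I$ is finite-dimensional, so $R_k=\mathfrak mR_k$ for large $k$. By Nakayama's lemma, an element of $1+\mathfrak m$ annihilates $R_k$. As $R$ is a domain, $R_k=0$, and the coordinates on $H_+$ vanish on $Y$. This contradicts the hypothesis.

So there is a nonzero $\xi\in Y\cap H_+$, say with $\xi_{ij}\neq0$. Letting $t_k\to\infty$ for each $k\neq i,j$ removes its other entries, and the limit is a root vector in $Y$. The argument for columns is symmetric.
\end{proof}

\begin{lemma}\label{lem:block}
Group the summands of $N$ into blocks, $N=N^{(1)}\oplus\dots\oplus N^{(s)}$, and let $Y$ be a component of $S$ consisting of block diagonal matrices. Then $Y$ is supported in a single block $b$, and $N_0$ is a summand of $N^{(b)}$.
\end{lemma}

\begin{proof}
Up to isomorphism, $M$ has only finitely many direct summands. Since $Y$ is irreducible, the blocks of $N_\xi$ have fixed isomorphism types $M^{(1)},\dots,M^{(s)}$ for general $\xi\in Y$. Their sum is $M$, and $M^{(b)}\leq N^{(b)}$ for all $b$ because $0\in Y$. Exactly one of these degenerations is proper. Indeed, if two were proper, performing only one of them would give a representation strictly between $M$ and $N$.

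For any other block, the closure of the projection of $Y$ to that block is irreducible and contains $0$, and its general point $\eta$ has $N_\eta\simeq N$. By Lemma \ref{lem:slice}(1), this closure is $\{0\}$.
\end{proof}

\section{The effect of common summands}\label{sect:summands}
From now on we assume that $N_0$ is decomposable, and we write $E=M_0$. We first delete the common summands that are not summands of $N_0$. We then compute the codimension contributed by the others, and finally identify the slice.

\subsection{Summands which can be deleted}

\begin{proposition}\label{prop:cancel}
\begin{enumerate}
\item Every component of $S$ contains a root vector.
\item A root vector of $S$ in position $(i,j)$ gives an exact sequence $0\to N_i\to E\to N_j\to0$, and $N_0\simeq N_i\oplus N_j$.
\item Write $N=N'\oplus X$ and $M\simeq M'\oplus X$, where $X$ is the sum of those $N_k$ which are not isomorphic to a summand of $N_0$. Then $M'<N'$ is minimal, and $S(M,N)=S(M',N')$.
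\end{enumerate}
\end{proposition}

\begin{proof}
If a component consisted of diagonal matrices, Lemma \ref{lem:block} would make $N_0$ a summand of a single $N_i$. This is impossible as $N_0$ is decomposable. So (1) follows from Lemma \ref{lem:root}.

Let $\xi\in S$ be a root vector in position $(i,j)$, and let $E_\xi$ be the corresponding extension of $N_j$ by $N_i$. By Lemma \ref{lem:slice}(3),
\[
M\simeq E_\xi\oplus\bigoplus_{k\neq i,j}N_k.
\]
Thus $N_0$ is a summand of $N_i\oplus N_j$. Being decomposable, it is all of $N_i\oplus N_j$, and then $E\simeq E_\xi$. This proves (2). In particular $E<N_0$, so $M'<N'$, and both degenerations are minimal.

By (2), no root vector of $S$ lies in a row or column belonging to $X$. Lemma \ref{lem:root} then shows that $S$ is block diagonal with respect to $N'\oplus X$. By Lemma \ref{lem:block}, it is supported in the block $N'$. A general point $\xi$ of any component satisfies $N'_\xi\oplus X\simeq M$, that is, $N'_\xi\simeq M'$. Hence $S(M,N)\subseteq S(M',N')$. The reverse inclusion holds because adding $X$ preserves degenerations.
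\end{proof}

\subsection{The remaining summands}
Fix an exact sequence
\begin{equation}\label{eq:ses}
\xi\colon\quad 0\to U\to E\to V\to0
\end{equation}
with $U,V$ indecomposable and $N_0\simeq U\oplus V$. Let $p$ and $q$ be the multiplicities of $U$ and $V$ in $N$. The long exact sequences of \eqref{eq:ses} show that $\delta(X)$ and $\delta'(X)$ are the ranks of the pullback and pushout maps
\begin{equation}\label{eq:delta}
\Hom_Q(X,V)\to\Ext^1_Q(X,U),\ f\mapsto\xi f,\qquad
\Hom_Q(U,X)\to\Ext^1_Q(V,X),\ f\mapsto f\xi .
\end{equation}

\begin{lemma}\label{lem:delta}
\begin{enumerate}
\item We have $\delta(V)=\delta'(U)=1$.
\item Suppose that $U\not\simeq V$. If $q\geq2$ then $\delta'(V)=0$, and if $p\geq2$ then $\delta(U)=0$. In either case, there is no exact sequence $0\to V\to E\to U\to0$.
\end{enumerate}
\end{lemma}

\begin{proof}
By \eqref{eq:delta}, $\delta(V)$ is the dimension of $\xi\End(V)$. Suppose that $\xi f\neq0$ for some $f\in\rad\End(V)$, and let $E'$ be the middle term of $\xi f$. For $t\in K^*$ the endomorphism $t+f$ is invertible, so $\xi(t+f)$ has middle term $E$. Letting $t\to0$ gives $E\leq E'<U\oplus V$, whence $E'\simeq E$ by minimality. It follows that $\xi f\End(V)$ has the same dimension as $\xi\End(V)$. But the first space lies in $\xi\rad\End(V)$, a proper subspace of the second. So $\xi\rad\End(V)=0$ and $\delta(V)=1$. Dually, $\delta'(U)=1$.

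Now let $U\not\simeq V$ and $q\geq2$, and suppose that $f\xi\neq0$ for some $f\colon U\to V$. The pushout gives a nonsplit sequence $0\to V\to F\to V\to0$, together with an exact sequence $0\to U\to E\oplus V\to F\to0$. Therefore
\[
E\oplus V\ \leq\ U\oplus F\ <\ U\oplus V^2 .
\]
As $q\geq2$, the degeneration $E\oplus V<U\oplus V^2$ is minimal, so $E\oplus V\simeq U\oplus F$. This is impossible, because $U$ is not a summand of $E\oplus V$. Hence $\delta'(V)=0$. The statement for $p\geq2$ is dual.

Finally, a sequence $0\to V\to E\to U\to0$ cannot split. Applying \eqref{eq:delta} to it would give both $\delta(U)\geq1$ and $\delta'(V)\geq1$.
\end{proof}

\subsection{Identifying the slice}
Let $S_0=S(E,U\oplus V)$ be the slice of the core. Using the first copies of $U$ and $V$ in $N$ (the first two copies of $U$, if $U\simeq V$), we regard $S_0$ as a subvariety of $S$.

\begin{theorem}\label{thm:general}
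Let $M<N$ be a minimal degeneration of representations of any quiver, with $N_0$ decomposable.
\begin{enumerate}
\item If $U\not\simeq V$ and $p=q=1$, then $S=S_0$.
\item If $U\not\simeq V$ and $pq>1$, then $S_0\subseteq H(U,U)\oplus H(V,V)\oplus H(V,U)$. Grade $R=K[S_0]$ by the degree in the last summand, so that $R$ is generated by $R_1$ over $R_0$. Then
\[
K[S]\ \simeq\ \bigoplus_{k\geq0}R_k\otimes K[x_1,\dots,x_p]_k\otimes K[y_1,\dots,y_q]_k .
\]
\item If $U\simeq V$, then $S=\overline{\GL_p\cdot S_0}$ inside $H(U,U)\otimes\mathfrak{gl}_p$.
\end{enumerate}
\end{theorem}

\begin{proof}
Part (1) is Proposition \ref{prop:cancel}(3). The same result lets us assume that $N=U^p\oplus V^q$ in (2), and that $N=U^p$ in (3). Put $c=c(E,U\oplus V)$. By \eqref{eq:codim} and Lemma \ref{lem:delta},
\begin{equation}\label{eq:dimS}
\dim S=c+p+q-2\ \text{ in case (2)},\qquad \dim S=c+2(p-2)\ \text{ in case (3)}.
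\end{equation}
We show below that $\overline{L\cdot Y_0}$ has at least this dimension for every component $Y_0$ of $S_0$. Granting this, each $\overline{L\cdot Y_0}$ is a component of $S$.

Let $Y$ be any component of $S$. It contains a root vector, and since $Y$ is $L$-stable, we may permute isomorphic summands to put this vector in the block $U\oplus V$. The extension it defines has middle term $E$, so the line it spans lies in some $Y_0$. By Lemma \ref{lem:slice}(3), we get $Y=\overline{L\cdot Y_0}$. Hence
\begin{equation}\label{eq:sweep}
S=\overline{L\cdot S_0}.
\end{equation}

\emph{Case (2).} By Proposition \ref{prop:cancel}(2) and Lemma \ref{lem:delta}(2), every root vector of $S$ has its row at a copy of $U$ and its column at a copy of $V$. By Lemma \ref{lem:root}, all off-diagonal entries in the rows of $V$ and in the columns of $U$ vanish on $S$. In particular, points of $S_0$ have the form
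\[
(\eta_U,\eta_V,\zeta)\in H(U,U)\oplus H(V,V)\oplus H(V,U).
\]
If $p\geq2$, then $\eta_U=0$, for otherwise conjugation by $\GL_p$ would create an off-diagonal entry between two copies of $U$. Likewise $\eta_V=0$ if $q\geq2$. So the pair $(\eta_U,\eta_V)$ is always fixed by $L$, and $\overline{L\cdot S_0}$ is the closure of the image of
\[
S_0\times K^p\times K^q\to H,\qquad(\eta_U,\eta_V,\zeta,x,y)\mapsto\bigl(\eta_U,\eta_V,(x_iy_j\zeta)_{i,j}\bigr).
\]
Each $Y_0$ contains a root vector, so $\zeta$ is not identically zero on it. It is also stable under rescaling $\zeta$. Thus the general fibers of this map on $Y_0\times K^p\times K^q$ have dimension two, and the image has dimension $c+p+q-2$, as required. By \eqref{eq:sweep}, $K[S]$ is the subalgebra of $R[x,y]$ generated by $R_0$ and the spaces $R_1x_iy_j$. This is the algebra in the statement.

\emph{Case (3).} Choose a basis of $H(U,U)$. A point of $H(U,U)\otimes\mathfrak{gl}_p$ is then a tuple of $p\times p$ matrices, that is, a module over a free algebra. Let $A\neq0$ be a general point of $Y_0$; it is a tuple of $2\times2$ matrices. Let $h\leq1$ be the dimension of their common kernel, $h'\leq1$ the codimension of the sum of their images, and $e$ the dimension of their centralizer. The stabilizer of $A\oplus0$ in $\GL_p$ has dimension $e+(p-2)(h+h')+(p-2)^2$. By the Krull-Schmidt theorem, the $\GL_p$-orbit of $A\oplus0$ meets $Y_0$ exactly in $\GL_2\cdot A$, which has dimension $4-e$. So the image of $\GL_p\times Y_0$ has dimension
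\[
p^2+c-4-(p-2)(h+h')-(p-2)^2=c+(p-2)(4-h-h')\ \geq\ c+2(p-2).
\]
Now \eqref{eq:sweep} gives the statement.
\end{proof}

\begin{example}\label{ex:kron}
Let $P_k$ be the preprojective representation of the Kronecker quiver with dimension $k$ at the source and $k+1$ at the sink. It corresponds to the line bundle $\cO(k)$ on $\PP^1$. Take $U=P_0$ and $V=P_{r+2}$, with $r\geq0$. The representations degenerating to $U\oplus V$ are the $P_i\oplus P_{r+2-i}$, and they form a chain. So $E=P_1\oplus P_{r+1}$ degenerates minimally to $U\oplus V$.

Here $H=\Ext^1_Q(V,U)$ is dual to the space of binary forms of degree $r$. A nonzero class has middle term $E$ exactly when its pushout along some nonzero map $\cO\to\cO(1)$ splits, that is, when it is a multiple of evaluation at a point of $\PP^1$. So $S_0$ is a line if $r=0$, and $S_0=C_r$ if $r\geq1$. The degeneration
\[
E\oplus U^{p-1}\oplus V^{q-1}<U^p\oplus V^q
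\]
is minimal, by Proposition \ref{prop:criterion} below, since $U$ and $V$ have no self-extensions. Its slice is $D(p,q)$ if $r=0$, and $C_r(p,q)$ if $r\geq1$.
\end{example}

\section{Minimal singularities in tame type}

\begin{theorem}\label{thm:tame}
Let $Q$ be an extended Dynkin quiver and let $M<N$ be a minimal degeneration. Then $N_0\simeq U\oplus V$ with $U,V$ indecomposable, and $c=c(M_0,N_0)$ is $1$ or $2$. Let $p$ and $q$ be the multiplicities of $U$ and $V$ in $N$.
\begin{enumerate}
\item If $U\simeq V$, then $c=2$ and $\Sing(M,N)=a_{p-1}$.
\item If $c=1$, then $\Sing(M,N)=D(p,q)$.
\item If $U\not\simeq V$, $c=2$, and $pq>1$, then $\Sing(M,N)$ is $D(p,q)$ or some $C_r(p,q)$.
\item If $U\not\simeq V$, $c=2$, and $p=q=1$, then $\Sing(M,N)$ is $D(1,1)$, or some $C_r(1,1)$, or some $A_r$.
\end{enumerate}
\end{theorem}

\begin{proof}
We first dispose of oriented cycles by the insertion of a bijective arrow, as in \cite[\S5.2]{Bo1} and \cite[\S5]{KR}. Replace one arrow $z\to z'$ by two arrows $z\to w\leftarrow z'$. The new quiver is extended Dynkin and has no oriented cycle. Give $w$ the same dimension as $z'$. The locus where $w\leftarrow z'$ is invertible is an open union of orbits, and is a principal $\GL_{\bd(z')}$-bundle over $\rep_Q(\bd)$. The resulting correspondence of orbits respects direct sums, degenerations, and singularity types. It respects minimality too, because an open union of orbits contains every orbit degenerating into it.

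So assume that $Q$ has no oriented cycle. By Theorem \ref{thm:known}(1), we have $M_0<N_0$, and $N_0$ is decomposable. Thus Section \ref{sect:summands} applies. By the rest of Theorem \ref{thm:known}, $c\leq2$, and $(S_0,0)$ is smooth or of type $A_r$ or $C_r$. In particular $S_0$ is normal at $0$. All of its components pass through $0$, so it is irreducible. If $U\not\simeq V$ and $p=q=1$, we are done by Theorem \ref{thm:general}(1).

Suppose that $U\simeq V$. Then $S_0$ is $\GL_2$-stable and contains a root vector, with entry $\xi$ say. So it contains $\xi\otimes n$ for every nilpotent $2\times2$ matrix $n$. These points form a surface, which must be all of $S_0$. By Theorem \ref{thm:general}(3), $S$ consists of the $\xi\otimes n$ with $n$ a nilpotent $p\times p$ matrix of rank at most one. This proves (1).

It remains to treat $U\not\simeq V$ with $pq>1$. Let $R=K[S_0]$ be the graded domain of Theorem \ref{thm:general}(2). Since $S_0$ contains a root vector, $R_1\neq0$, and so $\dim R_0\leq c-1$. There are two possibilities.

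First let $\dim R_0=c-1$. The non-normal locus of $S_0$ is closed, is defined by a homogeneous ideal, and misses $0$. So after localizing $R_0$ at the origin, $R$ is normal. Then $R_0$ is normal and local of dimension at most one, hence a field or a discrete valuation ring. Let $F$ be its fraction field. The ring $R\otimes_{R_0}F$ is a normal graded domain of dimension one. A ratio of two nonzero elements of degree one is algebraic over $F$, so it lies in this ring by normality, and hence in $F$. Therefore $R_1$ is free of rank one over $R_0$, and $R=R_0[t]$. By Theorem \ref{thm:general}(2), $S$ is isomorphic near $0$ to the product of $D(p,q)$ with a smooth variety. This covers the case $c=1$.

Otherwise $c=2$ and $R_0=K$. Then $S_0$ is the cone over an irreducible projective curve, of degree $d$ say, spanning a $\PP^r$. Its multiplicity at $0$ is $d$, and its embedding codimension is $r-1$. For a smooth point, and for all singularities of types $A$ and $C$ in Theorem \ref{thm:known}(4), the multiplicity exceeds the embedding codimension by one. Thus $d=r$, and the curve is a rational normal curve. Theorem \ref{thm:general}(2) now gives $S\simeq C_r(p,q)$.
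\end{proof}

\begin{remark}
Zwara's theorem on codimension one \cite{Zone} holds for all finitely generated algebras. So the proof of part (2) shows, for any quiver with or without relations, that a minimal degeneration with $N_0$ decomposable and $c(M_0,N_0)=1$ has type $D(p,q)$.
\end{remark}

\begin{proposition}\label{prop:occur}
If $Q$ is extended Dynkin and is not an oriented cycle, then each of $D(p,q)$, $C_r(p,q)$, $A_r$, $a_r$ is a minimal singularity for $Q$.
\end{proposition}

\begin{proof}
For the Kronecker quiver, Example \ref{ex:kron} gives the first two families. Its representations with one invertible arrow correspond to square matrices up to conjugacy. Among these, the Jordan types $(r+1)$ and $(r,1)$ give $A_r$, while $(2,1^{r-1})$ and $(1^{r+1})$ give $a_r$ \cite{KP}.

For general $Q$, choose all but one of the simple regular representations in each exceptional tube. Their perpendicular category $\mathcal C$ is equivalent to the category of Kronecker representations \cite{GL}. Its inclusion is exact and fully faithful, so it preserves singularity types \cite{Zsmooth}. Membership in $\mathcal C$ is an open condition. Hence a representation lying between two objects of $\mathcal C$ belongs to $\mathcal C$, and by Theorem \ref{thm:known}(1) it lies between them as a Kronecker representation too. So minimality is also preserved.
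\end{proof}

\section{Consequences for the geometry of tame quiver loci}
Let $Q$ be an extended Dynkin quiver. We first show that the local properties which hold everywhere in type $A$ \cite[\S6]{KR} persist along minimal degenerations. We then determine which common summands a minimal degeneration can have.

\begin{proposition}
Let $M<N$ be minimal. Then $\overline{\cO}_M$ is normal and Cohen-Macaulay at $N$. It has rational singularities at $N$ if $K$ has characteristic $0$. If $K$ has positive characteristic, an affine neighborhood of $N$ in $\overline{\cO}_M$ is Frobenius split.
\end{proposition}

\begin{proof}
By Theorem \ref{thm:tame}, it is enough to check the four families. The surface $A_r$ is a normal toric variety. Each of $D(p,q)$, $C_r(p,q)$, and $a_r$ is the cone over a flag variety embedded by a complete linear system. Both kinds of varieties have all the stated properties; see \cite[Chapters 1--3]{BK}.
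\end{proof}

\begin{proposition}\label{prop:criterion}
Let $E<U\oplus V$ be a minimal disjoint degeneration, given by a sequence \eqref{eq:ses}. Then $E\oplus Z<U\oplus V\oplus Z$ is minimal if and only if every indecomposable summand $X$ of $Z$ satisfies
\[
\delta(X)+\delta'(X)=\text{the multiplicity of $X$ in $U\oplus V$}.
\]
\end{proposition}

\begin{proof}
As in the proof of Theorem \ref{thm:tame}, we may assume that $Q$ has no oriented cycle. Put $M=E\oplus Z$ and $N=U\oplus V\oplus Z$.

Suppose that $M<N$ is minimal. If $X$ is isomorphic to neither $U$ nor $V$, the condition follows from \eqref{eq:codim} and Proposition \ref{prop:cancel}(3). Otherwise it follows from Lemma \ref{lem:delta}.

Conversely, assume the condition, and let $M\leq P\leq N$. Choose a representation $\mathcal P$ by free modules over a discrete valuation ring with residue field $K$, whose special fiber is $N$ and whose geometric generic fiber is obtained from $P$ by extending scalars. Let $X$ be an indecomposable summand of $Z$, with multiplicity $m$ in $N$. The composition pairing
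\[
\Hom_Q(X,N)\times\Hom_Q(N,X)\to\End(X)/\rad\End(X)=K
\]
has rank $m$. The maps that lift to $\mathcal P$ form subspaces of the two factors, of codimensions $[X,N]-[X,P]\leq\delta(X)$ and $[N,X]-[P,X]\leq\delta'(X)$. On these subspaces the pairing has rank at least $m'=m-\delta(X)-\delta'(X)$, which is the multiplicity of $X$ in $Z$. So there are maps $X^{m'}\to\mathcal P\to X^{m'}$ whose composite is invertible on the special fiber, and hence invertible. Thus $X^{m'}$ is a summand of $P$.

It follows that $P\simeq P'\oplus Z$ for some $P'$. By Theorem \ref{thm:known}(1), we have $E\leq P'\leq U\oplus V$. So $P'$ is isomorphic to $E$ or to $U\oplus V$, and $M<N$ is minimal.
\end{proof}

\begin{thebibliography}{BFW11}

\bibitem[BB03]{BB} J.~Bender and K.~Bongartz. Minimal singularities in orbit closures of matrix pencils. \emph{Linear Algebra Appl.}, 365:13--24, 2003.

\bibitem[BZ01]{BZ1} G.~Bobi\'nski and G.~Zwara. Normality of orbit closures for Dynkin quivers of type $A_n$. \emph{Manuscripta Math.}, 105:103--109, 2001.

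\bibitem[BZ02]{BZ2} G.~Bobi\'nski and G.~Zwara. Schubert varieties and representations of Dynkin quivers. \emph{Colloq. Math.}, 94:285--309, 2002.

\bibitem[Bon94]{Bo1} K.~Bongartz. Minimal singularities for representations of Dynkin quivers. \emph{Comment. Math. Helv.}, 69:575--611, 1994.

\bibitem[Bon95]{Bo2} K.~Bongartz. Degenerations for representations of tame quivers. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 28:647--668, 1995.

\bibitem[BFW11]{BFW} K.~Bongartz, G.~Frank, and I.~Wolters. On minimal disjoint degenerations of modules over tame path algebras. \emph{Adv. Math.}, 226:1875--1910, 2011.

\bibitem[BK05]{BK} M.~Brion and S.~Kumar. \emph{Frobenius splitting methods in geometry and representation theory}. Birkh\"auser, 2005.

\bibitem[GL91]{GL} W.~Geigle and H.~Lenzing. Perpendicular categories with applications to representations and sheaves. \emph{J. Algebra}, 144:273--343, 1991.

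\bibitem[Hes76]{He} W.~Hesselink. Singularities in the nilpotent scheme of a classical group. \emph{Trans. Amer. Math. Soc.}, 222:1--32, 1976.

\bibitem[Kem82]{Ke} G.~Kempken. \emph{Eine Darstellung des K\"ochers $\tilde A_k$}. Bonner Math. Schriften 137, 1982.

\bibitem[KR15]{KR} R.~Kinser and J.~Rajchgot. Type $A$ quiver loci and Schubert varieties. \emph{J. Commut. Algebra}, 7:265--301, 2015.

\bibitem[KR21]{KR2} R.~Kinser and J.~Rajchgot. Type $D$ quiver representation varieties, double Grassmannians, and symmetric varieties. \emph{Adv. Math.}, 376, 2021. arXiv:1901.10014.

\bibitem[KP81]{KP} H.~Kraft and C.~Procesi. Minimal singularities in $GL_n$. \emph{Invent. Math.}, 62:503--515, 1981.

\bibitem[Rie86]{Ri} C.~Riedtmann. Degenerations for representations of quivers with relations. \emph{Ann. Sci. \'Ecole Norm. Sup. (4)}, 19:275--301, 1986.

\bibitem[Zwa99]{Zfin} G.~Zwara. Degenerations for modules over representation-finite algebras. \emph{Proc. Amer. Math. Soc.}, 127:1313--1322, 1999.

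\bibitem[Zwa02]{Zsmooth} G.~Zwara. Smooth morphisms of module schemes. \emph{Proc. London Math. Soc. (3)}, 84:539--558, 2002.

\bibitem[Zwa03]{Zbad} G.~Zwara. An orbit closure for a representation of the Kronecker quiver with bad singularities. \emph{Colloq. Math.}, 97:81--86, 2003.

\bibitem[Zwa05]{Zone} G.~Zwara. Regularity in codimension one of orbit closures in module varieties. \emph{J. Algebra}, 283:821--848, 2005.

\bibitem[Zwa07]{Ztwo} G.~Zwara. Codimension two singularities for representations of extended Dynkin quivers. \emph{Manuscripta Math.}, 123:237--249, 2007. arXiv:math/0603683.

\end{thebibliography}

\end{document}
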